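\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate,tikz}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\tD}{{\tilde D}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\nobf}{\noindent\bf}
\newcommand{\qed}{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}
\title{A short proof of the $L\tilde DU$ decomposition \\ for quadriculated disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saldanha and Tomei proved that the black-to-white matrix of a suitably
labeled quadriculated disk has a triangular factorization $L\tD U$
in which only the numbers $0$, $1$ and $-1$ occur.
Their proof cuts and reglues the disk recursively.
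We give a proof which leaves the disk intact.
Ordinary Gaussian elimination, started along vertical dominoes,
produces the factors. Their entries are $0$ or $\pm 1$ because
the vectors arising in the elimination are given by the increments of
functions with values in $\{0,1\}$.
\end{abstract}

\section{Introduction}

A \textit{quadriculated disk}\footnote{2020 {\em Mathematics Subject
Classification}. Primary 05B45, Secondary 05C50, 15A23.
{\em Keywords and phrases}: quadriculated disk, adjacency matrix,
Gaussian elimination.}
$\Delta$ is a closed topological disk divided into finitely many
\textit{squares} (topological disks with four marked vertices),
glued side to side, with exactly four squares around each interior vertex.
Any number of squares may meet at a boundary vertex, and $\Delta$ need not
be a subset of the square grid.

Paint the squares black and white so that \textit{neighbors}, i.e., squares
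sharing a side, get different colors. A \textit{labeling} numbers the black
squares from $1$ to $b$ and the white ones from $1$ to $w$.
It determines the $b \times w$ \textit{black-to-white matrix} $B_\Delta$,
with a $1$ in position $(i,j)$ when black square $i$ and white square $j$ are
neighbors, and zeros elsewhere. Figure \ref{fig:rect} shows an example
(zeros are omitted from displayed matrices).

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,baseline=(current bounding box.center)]
\foreach \p/\q/\n in {0/2/1,2/2/2,1/1/3,3/1/4,2/0/5,0/0/6}
 {\fill[gray!45] (\p,\q) rectangle (\p+1,\q+1);
  \node at (\p+0.5,\q+0.5) {$\n$};}
\foreach \p/\q/\n in {0/1/1,2/1/2,1/0/3,3/0/4,1/2/5,3/2/6}
 {\node at (\p+0.5,\q+0.5) {$\n$};}
\draw (0,0) grid (4,3);
\end{tikzpicture}
\qquad
$B_\Delta = \begin{pmatrix}
1 &   &   &   & 1 &   \\
  & 1 &   &   & 1 & 1 \\
1 & 1 & 1 &   & 1 &   \\
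  & 1 &   & 1 &   & 1 \\
  & 1 & 1 & 1 &   &   \\
1 &   & 1 &   &   &
\end{pmatrix}$
\end{center}
\caption{A labeled rectangle and its matrix}
\label{fig:rect}
\end{figure}

Call a vector or a matrix \textit{ternary} if its entries lie in $\{0,1,-1\}$.
A \textit{defective identity} is an identity matrix into which zero rows and
zero columns may have been inserted. Our purpose is to give a simple proof of
the main theorem of \cite{ST1}.

\begin{theo}[Saldanha and Tomei]
\label{theo:LDU}
Every quadriculated disk $\Delta$ with two or more squares has a labeling
for which
\[ B_\Delta = L \tD U, \]
where $L$ is an invertible lower triangular $b \times b$ matrix,
$U$ is an invertible upper triangular $w \times w$ matrix,
$\tD$ is a defective identity, and all three are ternary.
\end{theo}

For the rectangle in figure \ref{fig:rect}, our proof gives $\tD = I$ and
\[
L = \begin{pmatrix}
1 &   &   &   &   &   \\
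  & 1 &   &   &   &   \\
1 & 1 & 1 &   &   &   \\
  & 1 &   & 1 &   &   \\
  & 1 & 1 & 1 & 1 &   \\
1 &   & 1 &   &   & 1
\end{pmatrix}, \qquad
U = \begin{pmatrix}
1 &   &   &   &  1 &    \\
  & 1 &   &   &  1 &  1 \\
  &   & 1 &   & -1 & -1 \\
  &   &   & 1 & -1 &    \\
  &   &   &   &  1 &    \\
  &   &   &   &    &  1
\end{pmatrix}.
\]

The factors $L$ and $U$ in the theorem have diagonal entries $\pm 1$,
so they are invertible over $\ZZ$. This has two immediate consequences,
the first due to Deift and Tomei \cite{DT} and the second stated in \cite{ST1}.
Neither is used below.

\begin{coro}
If $b = w$, then $\det B_\Delta \in \{0,1,-1\}$.
\end{coro}

\begin{coro}
For $v \in \ZZ^b$, if the equation $B_\Delta x = v$ can be solved in $\QQ^w$,
then it can be solved in $\ZZ^w$.
\end{coro}

The only earlier proof of Theorem \ref{theo:LDU} that we know is that of
\cite{ST1}, presented again in \cite{ST2}. It finds a suitable diagonal
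by an Euler characteristic count, removes a strip of squares along it,
reglues what is left and checks that the result is a union of disks.
A signed block factorization then relates the old matrix to the new one,
and the theorem follows by induction over disks.
From that proof we keep only the developing map, which provides coordinates.
The remaining steps are replaced by one observation
(Proposition \ref{prop:round}). If $B_\Delta x$ vanishes away from the bottom
boundary of $\Delta$, then the entries of $x$ and of $B_\Delta x$ are increments
of a function on the vertices. Replacing this function by the indicator of one
of its level sets makes both vectors ternary and preserves their zeros.
The vectors met in Gaussian elimination are determined, up to scale, by their
zeros, so they were ternary to begin with.

The ingredients have precedents. Integrating edge weights to a function on
vertices is how Thurston's height functions are built \cite{T}.
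Passing to a level set is the classical way to see that potential differences
of minimal support in a directed graph come from cuts (see \cite{R}).
Solving grid equations one row at a time is the usual transfer matrix method.
Tomei and Vieira \cite{TV} found ternary bases for the kernel of $B_\Delta$
when $\Delta$ is a rectangle. Closest to our Proposition \ref{prop:round} is
the work of Barkley and Liu \cite{BL}, who describe the kernel modulo $2$ by
unions of diagonal billiard paths; our level sets play the role of these unions.
Hemmer \cite{H} relates billiards to the kernel for Young diagrams,
over any field. These last three papers study kernels. To reach the
factorization we allow $B_\Delta x$ to be nonzero at the boundary,
and control it together with $x$.

Section \ref{sect:round} contains the geometry, and
section \ref{sect:decomp} the elimination.

\section{Rounding}
\label{sect:round}

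From now on $B = B_\Delta$. We begin with the standard construction of a
developing map, also used in \cite{ST1}. A \textit{cell} is a set
$[p,p+1] \times [q,q+1]$ with $p, q \in \ZZ$.

\begin{lemma}
\label{lemma:devel}
There is a map $\phi: \Delta \to \RR^2$ sending each square homeomorphically
onto a cell, vertices to vertices, and sending neighbors to different cells.
\end{lemma}

{\nobf Proof:}
Orient $\Delta$ and regard its squares as Euclidean unit squares, glued by
isometries. A \textit{placement} of a square is an orientation preserving
isometry onto a cell. Given a placement of a square, the neighbor across a side
has exactly one placement which agrees with it on that side,
and the two cells are different.
So a placement of one fixed square can be carried along any path which avoids
the vertices. A circuit around an interior vertex restores the placement,
since four right angles make a full turn. As $\Delta$ is a disk, such circuits
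generate the fundamental group of $\Delta$ minus its vertices.
Thus each square receives a placement independent of the path,
and these placements fit together to form $\phi$.
\qed

We may now speak of the top, bottom, left and right sides of a square,
and of its \textit{level}, the coordinate $q$ of its cell.
Neighbors across different sides of a square are distinct,
because their cells are. After translating $\phi$, the black squares are those
whose cells have $p+q$ even.
Call a black square \textit{exposed} if its bottom side lies in
$\partial\Delta$.

Give the grid the \textit{Manhattan orientation}: the horizontal line with
ordinate $q$ points right for $q$ even and left for $q$ odd, and the vertical
line with abscissa $p$ points down for $p$ even and up for $p$ odd.
Transfer the arrows by $\phi$ to the \textit{edges} of $\Delta$, i.e.,
to the sides of its squares. As figure \ref{fig:manhattan} shows,
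\begin{itemize}
\item the sides of a black square form a directed cycle;
\item in a white square, two opposite vertices are \textit{sources}, the other
two are \textit{sinks}, and a side runs from each source to each sink.
\end{itemize}
For a function $f$ on the vertices and an edge $e$ from $u$ to $v$,
put $df(e) = f(v) - f(u)$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.45,
 arr/.style={->,>=stealth,thick,shorten >=7pt,shorten <=7pt}]
\foreach \p/\q in {0/2,2/2,1/1,3/1,2/0,0/0}
 {\fill[gray!45] (\p,\q) rectangle (\p+1,\q+1);}
\foreach \p in {0,1,2,3}
 {\foreach \q in {0,2} {\draw[arr] (\p,\q) -- (\p+1,\q);}
  \foreach \q in {1,3} {\draw[arr] (\p+1,\q) -- (\p,\q);}}
\foreach \q in {0,1,2}
 {\foreach \p in {0,2,4} {\draw[arr] (\p,\q+1) -- (\p,\q);}
  \foreach \p in {1,3} {\draw[arr] (\p,\q) -- (\p,\q+1);}}
\foreach \p/\q/\n in {0/1/-1,2/1/-1,1/0/1,3/0/1,1/2/1,3/2/0}
 {\node at (\p+0.5,\q+0.5) {$\n$};}
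\foreach \p/\q/\n in {0/3/1,1/3/1,2/3/0,3/3/0,4/3/0,
 0/2/1,1/2/0,2/2/1,3/2/0,4/2/0,
 0/1/0,1/1/1,2/1/0,3/1/1,4/1/0,
 0/0/0,1/0/0,2/0/1,3/0/0,4/0/1}
 {\node[circle,draw,fill=white,inner sep=1.5pt] at (\p,\q) {\scriptsize $\n$};}
\end{tikzpicture}
\end{center}
\caption{A vector $x$ on the white squares of figure \ref{fig:rect}, with
$Bx = (0,0,0,0,1,0)^T$, and its potential $f$ on the vertices}
\label{fig:manhattan}
\end{figure}

Think of $x \in \RR^w$ as a function on white squares, so that $(Bx)_i$ is the
sum of $x$ over the neighbors of black square $i$. We write $\supp$ for the set
of indices where a vector is nonzero.

\begin{prop}
\label{prop:round}
Let $x \in \RR^w$ have $x_j = 1$, and suppose that all squares in $\supp Bx$
are exposed. Then there is a vector $x'$ such that $x'$ and $Bx'$ are ternary and
\[ x'_j = 1, \qquad \supp x' \subseteq \supp x, \qquad
\supp Bx' \subseteq \supp Bx. \]
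\end{prop}

{\nobf Proof:}
Each edge is either a side of exactly one white square or a side of a black
square lying in $\partial\Delta$. Define
\[
\omega(e) = \begin{cases}
x_l & \text{if $e$ is a side of the white square $l$,} \\
-(Bx)_i & \text{if $e$ is the bottom side of the exposed square $i$,} \\
0 & \text{otherwise.}
\end{cases}
\]
The circulation of $\omega$ around white square $l$ is
$x_l - x_l + x_l - x_l = 0$. Around black square $i$, it is
$(Bx)_i - (Bx)_i = 0$ if the square is exposed, and $(Bx)_i = 0$ if it is not.
Since $\Delta$ is simply connected, $\omega = df$ for some function $f$ on the
vertices, a \textit{potential}. In each white square, $f$ has a common value at
the two sources and a common value at the two sinks.

Let $c$ be the value of $f$ at the sinks of white square $j$;
its value at the sources is $c-1$.
Put $f' = 1$ at the vertices where $f = c$, and $f' = 0$ elsewhere.
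Then $df'$ is ternary and vanishes wherever $df$ does.
In each white square $l$, the function $f'$ again agrees at the two sources and
at the two sinks, so $df'$ has the same value on all four sides.
Call this value $x'_l$.
Then $x'$ is ternary, $x'_j = 1$ and $\supp x' \subseteq \supp x$.

The values of $df'$ on the four sides of black square $i$ add up to zero,
and the sides shared with white squares contribute $(Bx')_i$.
Hence $-(Bx')_i$ is the sum of $df'$ over the sides of this square
which lie in $\partial\Delta$. Now $df$ is nonzero on at most one of these
sides, and on none if $(Bx)_i = 0$. The same is then true of $df'$.
So $Bx'$ is ternary and $\supp Bx' \subseteq \supp Bx$.
\qed

\section{The decomposition}
\label{sect:decomp}

Let $r$ be the rank of $B$, and let $m$ be the number of black squares which are
not exposed. Each of these is the upper half of a vertical domino,
and we label these dominoes first.

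\begin{lemma}
\label{lemma:label}
We have $m \le r$, and there is a labeling such that
\begin{enumerate}[(i)]
\item the black squares with labels greater than $m$ are exposed;
\item the leading $m \times m$ block of $B$ is lower triangular,
with ones on the diagonal;
\item the leading $k \times k$ block of $B$ is invertible for each $k \le r$.
\end{enumerate}
\end{lemma}

{\nobf Proof:}
Number the black squares which are not exposed from $1$ to $m$, from the highest
level to the lowest, breaking ties arbitrarily. Give the label $i$ to the white
square directly below black square $i$; these $m$ white squares are distinct.
Suppose that black square $i$ and white square $j$ are neighbors, with
$i, j \le m$ and $i \ne j$. Then white square $j$ is beside or above black
square $i$, so black square $j$ has a higher level than black square $i$,
and $j < i$. This gives (i), (ii) and $m \le r$.
In a matrix of rank $r$, an invertible submatrix of order $k < r$ is always
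contained in one of order $k+1$. Use this to choose the black and white squares
with labels $m+1, \ldots, r$, and label the rest in any order.
\qed

{\nobf Proof of Theorem \ref{theo:LDU}:}
Label the squares as in Lemma \ref{lemma:label} and perform Gaussian elimination
on the columns. That is, set $B^{(0)} = B$ and, for $k = 1, \ldots, r$, obtain
$B^{(k)}$ from $B^{(k-1)}$ by subtracting $u_{kj}$ times column $k$ from
each column $j > k$, where
\[ u_{kj} = B^{(k-1)}_{kj} \big/ B^{(k-1)}_{kk}. \]
The pivots $B^{(k-1)}_{kk}$ are nonzero by (iii), and the first $k$ rows of
$B^{(k)}$ vanish to the right of the diagonal. Since the rank is $r$,
only the first $r$ columns of $B^{(r)}$ are nonzero.
Let $L$ consist of these $r$ columns followed by the last $b-r$ columns of the
identity. Let $U$ have ones on the diagonal, the multipliers $u_{kj}$ above it,
and zeros elsewhere. Then $L$ and $U$ are invertible and triangular and, as usual,
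\[ B = B^{(r)} U = L \tD U, \qquad
\tD = \begin{pmatrix} I_r & 0 \\ 0 & 0 \end{pmatrix}. \]
It remains to see that $L$ and $U$ are ternary.

Let $m \le k \le r$ and $k < j \le w$. Column $j$ of $B^{(k)}$ is column $j$ of
$B$ plus a combination of the first $k$ columns of $B$. Thus it equals $Bx$, where
\begin{equation}
\label{eq:x}
x_j = 1, \qquad \supp x \subseteq \{1, \ldots, k, j\}, \qquad
(Bx)_1 = \cdots = (Bx)_k = 0.
\end{equation}
By (i), Proposition \ref{prop:round} applies to $x$, and the resulting vector
$x'$ also satisfies (\ref{eq:x}). By (iii), the system (\ref{eq:x}) has only one
solution. Hence $x = x'$, and so \textit{both $x$ and $Bx$ are ternary}.

By (ii), $u_{kj} = 0$ for $k < j \le m$: the elimination never changes the first
$m$ columns of $B$. We have just shown that the other columns are ternary after
step $m$, and after each later step which acts on them.
So $B^{(m)}, \ldots, B^{(r)}$ are ternary.
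It follows that $L$ is ternary, and that $u_{kj} \in \{0,1,-1\}$ for $k > m$,
since $u_{kj}$ is a quotient of entries of $B^{(k-1)}$.

Only the multipliers $u_{kj}$ with $k \le m < j$ are left.
The first $m$ steps subtract from column $j$ multiples of unchanged columns of
$B$. Therefore, in the standard basis $e_1, \ldots, e_w$, the solution of
(\ref{eq:x}) for $k = m$ is
\[ x = e_j - u_{1j} e_1 - \cdots - u_{mj} e_m. \]
This vector is ternary, which completes the proof.
\qed

The existence of the potential is the step which fails in a region with holes.
Remove the two central squares from the rectangle in figure \ref{fig:rect}.
The remaining ring of ten squares lies in the grid, and Lemma \ref{lemma:label}
holds for it. However, with the squares numbered around the ring,
its matrix is $I + C$, where $C$ is the permutation matrix of a $5$-cycle.
The determinant is $2$, so no factorization as in Theorem \ref{theo:LDU} exists.

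\end{document}
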